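\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\title{The second Lyapunov exponent of flat spheres with many poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Kontsevich-Zorich cocycle over strata of quadratic differentials on the sphere, or equivalently over hyperelliptic loci, as the number $p$ of simple poles grows. We prove that the second Lyapunov exponent is at least $1-p^{-1/6+o(1)}$, whatever the orders of the zeros. The large genus limit $\lambda_2\to1$, conjectured by Kontsevich and Zorich for the two hyperelliptic components and established there by Yu and by Eskin, Kontsevich, M\"oller and Zorich, therefore holds on all hyperelliptic loci. For differentials with simple zeros, the earlier methods give only $\lambda_2\geq\frac13$.
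\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Overview of the results}

The Lyapunov exponents of the Kontsevich-Zorich cocycle govern the long trajectories of a typical flat surface. The second exponent is of particular interest, since a trajectory of length $t$ deviates from its average behaviour by about $t^{\lambda_2}$ \cite{Fo02,Zo06}. In this paper we find the limit of $\lambda_2$ along every sequence of distinct strata in genus zero.

Let $\Q=\Q(d_1,\dots,d_z,-1^p)$ be the stratum of quadratic differentials on the sphere with zeros of orders $d_1,\dots,d_z\geq1$ and with $p=4+\sum d_i\geq5$ simple poles. The orientation double cover of such a differential is a hyperelliptic curve of some genus $g\geq2$. We write
\[
1=\lambda_1\geq\lambda_2\geq\dots\geq\lambda_g\geq0
\]
for the non-negative Lyapunov exponents of its first cohomology over the Teichm\"uller flow, with respect to the Masur-Veech measure on $\Q$. These are often denoted by $\lambda_i^-$. Our main result is the following.

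\begin{thm}\label{thm:main}
There is an absolute constant $C>0$ such that for every stratum $\Q(d_1,\dots,d_z,-1^p)$ in genus zero with $p\geq5$, writing $d=\max_i d_i$,
\[
1-\lambda_2\leq C(\log p)^{5/2}\min\left\{d^{-1/2},\left(\frac dp\right)^{1/4}\right\}\leq C\,\frac{(\log p)^{5/2}}{p^{1/6}}.
\]
In particular $\lambda_2\to1$ as $p\to\infty$, uniformly in the orders of the zeros.
\end{thm}

\begin{rem}
For $\Q(1^{p-4},-1^p)$, the formula of Eskin, Kontsevich and Zorich \cite{EKZ14} shows that the mean of $\lambda_2,\dots,\lambda_g$ is exactly $\frac13$ for every $p$. The top of the spectrum thus separates from its mean as $p\to\infty$.
\end{rem}

A hyperelliptic locus is a connected component of the set of hyperelliptic surfaces in a stratum of Abelian differentials. These loci are the images of the genus zero strata under the double cover construction. The cover has $2g+2$ branch points, and this number lies between $p$ and $2p$. Theorem \ref{thm:main} therefore gives the next statement.

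\begin{cor}\label{cor:loci}
Every hyperelliptic locus of genus $g\geq2$ satisfies $\lambda_2\geq1-C(\log g)^{5/2}g^{-1/6}$, where $C$ is an absolute constant.
\end{cor}

\begin{rem}
By Mirzakhani and Wright \cite{MW18}, an affine invariant submanifold of full rank is either a component of a stratum or a hyperelliptic locus. So Corollary \ref{cor:loci} applies to all of them except the non-hyperelliptic components of strata.
\end{rem}

The stratum $\Q(1^{p-4},-1^p)$ has full measure in the cotangent bundle of $\mathcal{M}_{0,p}$. The exponents of the Teichm\"uller flow itself on this stratum are the numbers $\pm1\pm\lambda_i$ \cite{KZ97}, and $\lambda_2<1$ by Forni \cite{Fo02}. Taking $d=1$, we see that the hyperbolicity of the flow degenerates as punctures are added.

\begin{cor}
The smallest positive Lyapunov exponent of the Teichm\"uller geodesic flow of $\mathcal{M}_{0,p}$, for the Masur-Veech measure, is $O\left((\log p)^{5/2}p^{-1/4}\right)$.
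\end{cor}

To bound a Lyapunov exponent from below, one needs growth over a finite time $T$, and a reason why the growth over successive time intervals does not cancel. We obtain both from regions of the surface that contain two neighbouring poles, which we call cherries (Definition \ref{def:cherry}). A typical surface has one cherry of moderate size, and another which is disjoint from it and has vertical extent at least $e^T$, where $T$ is a power of $p$. The second carries a cohomology class that is contracted at almost the maximal rate for time $T$. The first carries a deformation of the surface which leaves the second intact, and hardly changes the measure or the past of the orbit. Averaging over small deformations, we show that any given vector in the dual of the cocycle, modulo the tautological expanding direction, grows by $e^{T-O(\log^2p)}$ with high probability (Proposition \ref{prop:growth}).

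\begin{rem}
We do not claim that the rates in Theorem \ref{thm:main} are sharp, and for large $d$ the bound (\ref{eq:old}) below is better. Our argument gives no information on $\lambda_k$ for $k\geq3$.
\end{rem}

\subsection{Relation to earlier work}

Kontsevich and Zorich \cite{KZ97} conjectured that as $g\to\infty$, the exponent $\lambda_2$ tends to $1$ on the hyperelliptic components of $\mathcal{H}(2g-2)$ and $\mathcal{H}(g-1,g-1)$, and to $\frac12$ on all other components of strata. The general problem of understanding individual exponents in large genus is posed by Zorich in \cite{Zo06}. The two hyperelliptic components correspond to the genus zero strata with a single zero.

The hyperelliptic half of the conjecture was settled by algebraic methods, and this is the work closest to ours. Yu and Zuo \cite{YZ13} computed the Harder-Narasimhan slopes of the Hodge bundle over Teichm\"uller curves in hyperelliptic loci. Yu \cite{Yu18} conjectured that the Lyapunov polygon lies above the Harder-Narasimhan polygon, and Eskin, Kontsevich, M\"oller and Zorich \cite{EKMZ18} proved it. Together with the continuity theorem of Bonatti, Eskin and Wilkinson \cite{BEW20}, this gives
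\begin{equation}\label{eq:old}
\lambda_2\geq\frac{d}{d+2},
\end{equation}
and on the hyperelliptic components it gives $\lambda_k\to1$ for each fixed $k$. The bound (\ref{eq:old}) tends to $1$ only if some zero has order tending to infinity. When all zeros are simple, every slope after the first equals $\frac13$, so the method cannot go beyond $\lambda_2\geq\frac13$. To our knowledge, the limit of $\lambda_2$ was not known for any sequence of genus zero strata with zeros of bounded order.

Strata with many poles have been studied from several other points of view. Their volumes in genus zero were found by Athreya, Eskin and Zorich \cite{AEZ16}. In fixed positive genus, the exponents of the invariant bundle $H^+$ tend to zero in the cases treated by Fougeron \cite{Fou16} and by Chen, M\"oller and Sauvaget \cite{CMS23}. Rafi and Zorich \cite{RZ26a,RZ26b} describe volumes and typical geometry when there is one zero of large order. Trevi\~no \cite{Tr13} proved that the cocycle over strata of quadratic differentials has no zero exponents.

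Our coordinates are the zippered rectangles of Veech \cite{Ve82}, which Boissy and Lanneau \cite{BL09} developed for quadratic differentials. On the sphere they are indexed by plane trees, as are the Jenkins-Strebel differentials counted in \cite{AEZ14}. The resulting labelled trees resemble the mobiles of Bouttier, Di Francesco and Guitter \cite{BDG04}. Our norm on cohomology is a variant of that of Avila, Gou\"ezel and Yoccoz \cite{AGY06}. Regions containing two punctures serve as disjoint supports for test functions of the Laplacian in the work of Hide and Thomas \cite{HT22}, and we use the same device for closed $1$-forms. Small random perturbations are used to prevent cancellation in a cocycle by Blumenthal, Xue and Young \cite{BXY17}. Here the perturbation almost preserves the invariant measure, so the conclusion holds for the unperturbed flow.

\section{Background}\label{sec:background}

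This section fixes notation and collects the general facts that we need. Throughout, $C$ and $c$ are positive absolute constants that may change from line to line. Since $\lambda_2\geq0$, we may and do assume that $p$ is larger than a suitable absolute constant.

\subsection{Strata and the Masur-Veech measure}

We label the singularities, so that $\Q$ is a connected manifold. Their number is $N=z+p$, and $p<N<2p$. For $q\in\Q$, let $X$ be the flat sphere and $\Sigma$ its singular set. Let $\hat X\to X$ be the orientation double cover, $\hat\Sigma$ the preimage of $\Sigma$, and $\omega=dx+i\,dy$ the canonical square root of $q$ on $\hat X$. We write
\[
H=H^1_-(\hat X,\hat\Sigma;\R)
\]
for the anti-invariant part of relative cohomology. It has dimension $N-2$, and we identify these spaces along paths in $\Q$ by parallel transport.

The class $[\omega]=\bx+i\by$, with $\bx,\by\in H$, gives local coordinates on $\Q$. Let $\nu$ be Lebesgue measure in these coordinates, normalised by the integral classes. The Masur-Veech volume is finite \cite{Ma82,Ve82,Ve90}, so there is a probability measure $\PP$ proportional to $e^{-\area(q)}d\nu(q)$. Under $\PP$, the area has mean $N-2$, and the surface rescaled to unit area has the Masur-Veech law. The Teichm\"uller flow $g_t$ replaces $\omega$ by $e^tdx+ie^{-t}dy$, and it preserves $\PP$.

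\subsection{The cocycle}

A \emph{test form} is a smooth, closed, anti-invariant $1$-form with compact support in $\hat X\setminus\hat\Sigma$. It can be written as $\alpha=u\,dx+v\,dy$, where $u$ and $v$ are functions on $X$. Every class in $H$ contains a test form. For $t\in\R$ and $\xi\in H$ put
\[
|\alpha|_{q,t}=\sup_X\left(e^{-2t}u^2+e^{2t}v^2\right)^{1/2},\qquad\|\xi\|_{q,t}=\inf_{[\alpha]=\xi}|\alpha|_{q,t},
\]
and omit $t$ when it is zero. Then $\|\xi\|_{q,t}=\|\xi\|_{g_tq}$. This is a norm, since $\|\xi\|_q$ bounds the period of $\xi$ along any saddle connection divided by its length. It is continuous in $q$, since nearby surfaces are obtained by adding small test forms to $dx$ and $dy$. Clearly
\begin{equation}\label{eq:lip}
e^{-|s|}\|\xi\|_{q,t}\leq\|\xi\|_{q,t+s}\leq e^{|s|}\|\xi\|_{q,t}.
\end{equation}

Define a linear functional on $H$ by
\[
A([\alpha])=\frac12\int_{\hat X}\alpha\wedge dy=\int_Xu\,dx\,dy.
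\]
It depends only on $\by$, and its kernel $H_0$ is invariant under the flow. We have
\begin{equation}\label{eq:A}
A(\bx)=\area(q),\qquad|A(\xi)|\leq e^t\area(q)\|\xi\|_{q,t},\qquad\|\bx\|_{q,t}=e^{-t}.
\end{equation}
Only the upper bound on $\|\bx\|_{q,t}$ needs comment, and it suffices to treat $t=0$. Near a singularity, let $x$ be the primitive of $dx$ vanishing there. Replace $dx$ by $d(\chi x)$, where $\chi\in[0,1]$ is a function of the distance $\rho$ to the singularity that vanishes near $0$, equals $1$ outside a small disc, and satisfies $\rho|\chi'(\rho)|\leq\varepsilon$. This gives a test form in the class $\bx$ of norm at most $1+\varepsilon$.

For $\phi\in H^*$ and $s\leq t$, set
\[
[\phi]_{q,t}=\max\left\{\phi(\xi):\xi\in H_0,\ \|\xi\|_{q,t}\leq1\right\},\qquad\sigma_q(s,t)=\max_{\phi\notin\R A}\frac{[\phi]_{q,t}}{[\phi]_{q,s}}.
\]

\begin{lem}\label{lem:exponent}
Let $\Phi(S)=\E\log\sigma_q(0,S)$. Then $\Phi(S)/S\to\lambda_2$ as $S\to\infty$.
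\end{lem}

\begin{proof}
The kernel of the surjection $H\to H^1(\hat X;\R)$ has one generator for each zero of even order, and the monodromy acts on these by signs. So the exponents of $H$ are $\pm\lambda_1,\dots,\pm\lambda_g$ together with some zeros. They can be computed with our norm, because it satisfies (\ref{eq:lip}), and the factor comparing it with any other measurable norm at $g_tq$ has a law independent of $t$.

The splitting $H=\R\bx\oplus H_0$ is invariant, and $\bx$ has exponent $-1$ by (\ref{eq:A}). Hence the least exponent of $H_0$ is $-\lambda_2$, and the top exponent of its dual is $\lambda_2$. Thus $S^{-1}\log\sigma_q(0,S)\to\lambda_2$ almost surely, and this quantity is bounded by (\ref{eq:lip}).
\end{proof}

\subsection{Horizontal deformations}

Let $\beta$ be a test form with $|\beta|_q<1$. Then $\omega+\beta$ is closed, is non-degenerate off $\hat\Sigma$, and equals $\omega$ near $\hat\Sigma$. So it defines a new flat structure $q_\beta\in\Q$ on $X$, with the same horizontal foliation and the same functional $A$. Two such forms in the same class $\eta$ are joined by a segment along which the periods are constant. Hence $q_\beta$ depends only on $\eta$. We denote it by $q+\eta$. Its periods are $\bx+\eta+i\by$.

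If $\|\eta\|_q<\delta<1$, then for all $\xi\in H$,
\begin{equation}\label{eq:past}
(1-\delta)\|\xi\|_{q+\eta,t}\leq\|\xi\|_{q,t}\leq(1+\delta)\|\xi\|_{q+\eta,t}\qquad\text{for all }t\leq0.
\end{equation}
Indeed, let $\beta=u\,dx+v\,dy$ represent $\eta$ with $|\beta|_q<\delta$. A covector with components $(u',v')$ on $g_t(q+\eta)$ has components $(u',v')+u'\cdot(u,e^{2t}v)$ on $g_tq$.

\begin{lem}\label{lem:resample}
Let $0<\delta\leq\frac12$ and $B_q=\{\eta\in H:\|\eta\|_q<\delta\}$. Sample $q$ from $\PP$, and then $\eta$ uniformly from $B_q$. For every Borel set $F\subseteq\Q$,
\[
\PP(F)\leq\operatorname{Prob}(q+\eta\in F)+3N\delta.
\]
\end{lem}

\begin{proof}
Consider the map $(q',\zeta)\mapsto(q,\eta)=(q'+\zeta,-\zeta)$ on the set where $q'\in F$ and $\zeta\in(1-\delta)B_{q'}$. By (\ref{eq:past}) we have $\eta\in B_q$. Also $q+\eta=q'$, so the map is injective. In period coordinates it is linear with determinant $\pm1$. Moreover $B_q\subseteq(1+\delta)B_{q'}$ and $\area(q)\leq(1+\delta)\area(q')$. Changing variables gives
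\[
\operatorname{Prob}(q+\eta\in F)\geq\left(\frac{1-\delta}{1+\delta}\right)^{N-2}\int_Fe^{-\delta\area(q')}\,d\PP(q')\geq\PP(F)-2N\delta-\delta\,\E[\area].\qedhere
\]
\end{proof}

\subsection{Trees and anti-concentration}

Suppose that each of $n\geq2$ labelled vertices $v$ owns $c_v\geq0$ ordered \emph{slots}, where $\sum_vc_v=n-1$. A rooted plane tree on these vertices is given by a root and a placement of every other vertex in a different slot, such that the resulting graph is connected. The occupant of a slot is a child of its owner. We use the following form of the bijection of Foata and Fuchs \cite{FF70,ABDMM23}.

\begin{lem}\label{lem:FF}
There is a bijection between these trees and the orderings of the $n-1$ slots with the following properties. The root owns the first slot. If the owner of the $(i+1)$th slot owns none of the first $i$ slots, then it occupies the $i$th slot. In particular, there are $c_v(n-2)!$ trees with root $v$.
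\end{lem}

The bijection lists the slots on the path from the root to the first leaf, then the slots not yet listed on the path to the second leaf, and so on.

We also need the Kolmogorov-Rogozin inequality, and an elementary fact about convex sets.

\begin{thm}[\cite{Ro61}]\label{thm:KR}
Let $Y_1,\dots,Y_j$ be independent real random variables, each of which lies in any interval of length $\varepsilon$ with probability at most $\frac12$. For $R\geq\varepsilon$, the probability that $|Y_1+\dots+Y_j|\leq R$ is at most $CR/(\varepsilon\sqrt j)$.
\end{thm}

\begin{lem}\label{lem:convex}
Let $B\subset\R^n$ be an open ball about $0$ for some norm, and let $0\neq\zeta\in\overline B$. Let $U\subseteq B$ be measurable, and suppose that $\{s\in\R:\eta+s\zeta\in U\}$ has measure at most $\theta$ for every $\eta$. Then $\operatorname{vol}U\leq\frac{n\theta}2\operatorname{vol}B$.
\end{lem}

\begin{proof}
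We may assume that $\zeta$ is a Euclidean unit vector. Let $B'$ be the projection of $B$ to $\zeta^\perp$, so that $\operatorname{vol}U\leq\theta\operatorname{vol}B'$. The length of the chord of $B$ above a point of $B'$ is a concave function, and it is at least $2$ at the origin. Comparison with a cone gives $\operatorname{vol}B\geq\frac2n\operatorname{vol}B'$.
\end{proof}

\section{Rectangle decompositions}\label{sec:rectangles}

In this section we cut a random surface into rectangles and find two cherries of very different heights. The outcome is Proposition \ref{prop:good}.

\subsection{Coordinates}

Fix one of the poles $P_0$. For $\ell>0$, the \emph{slit} is the initial segment of length $\ell$ of the unique horizontal ray leaving $P_0$, and the \emph{tip} is its other endpoint. We only consider \emph{generic} pairs $(q,\ell)$, for which $q$ has no horizontal or vertical saddle connection and the tip is not on a vertical separatrix. These have full measure, and for them every infinite vertical ray is dense.

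Cut $X$ along the slit to obtain a disc. The \emph{vertices} are the tip and the $N-1$ singularities other than $P_0$. From each vertex, draw every vertical ray until it meets the slit. We call these segments \emph{prongs}, and their endpoints on the slit \emph{feet}. The prongs divide the disc into rectangles whose horizontal sides lie on the boundary. By genericity, each vertical side contains exactly one vertex. Let $G$ be the graph with one edge $e$ for each rectangle, joining the vertices on its two vertical sides. Write $w_e$ and $h_e$ for the width and height of this rectangle.

A singularity of order $k-2$ has $k$ prongs. If their lengths in cyclic order are $a_i$, $i\in\Z/k\Z$, then the $k$ edges at this vertex have heights
\begin{equation}\label{eq:heights}
h_i=a_{i-1}+a_i.
\end{equation}
The tip has two prongs, of lengths $a$ and $b$ say, and three edges, of heights $a$, $a+b$ and $b$.

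The graph $G$ is connected and has $\frac12\left(3+(p-1)+\sum(d_i+2)\right)=N-1$ edges. So it is a plane tree, and we root it at the tip. The tip has three slots, and the $p-1$ poles are the leaves. At a zero with $k$ prongs, we number them so that $h_0$ is the height of the edge to the parent. The other edges correspond to the slots $1,\dots,k-1$.

Working down from the root, all lengths are determined by the \emph{free coordinates}. These are the widths $w_e$, the two lengths $a,b$, and the lengths $a_0,\dots,a_{k-2}$ at each zero. They are positive, and satisfy $a_0<h_0$ at each zero. Note that
\begin{equation}\label{eq:area}
\ell=\sum_ew_e,\qquad\area(q)=\sum_ew_eh_e.
\end{equation}

\begin{lem}\label{lem:coords}
Up to null sets, the pairs $(q,\ell)$ are in bijection with the plane trees $G$ rooted at the tip, together with free coordinates. The measure $d\nu\,d\ell$ corresponds to Lebesgue measure in the free coordinates times a constant that does not depend on $G$.
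\end{lem}

\begin{proof}
Given a tree and free coordinates, glue the rectangles along the prongs. This gives a flat disc whose boundary is horizontal, has length $2\sum w_e$, and has a single corner, of angle $2\pi$, at the tip. Fold the boundary by the reflection fixing the tip. The tip becomes a regular point and the opposite boundary point becomes a pole $P_0$. This inverts the construction. Away from the null set where $P_0$ is a foot, both maps are locally linear in $(\bx,\by,\ell)$ and the free coordinates. It remains to compare lattices.

For each prong of a singularity, consider the path that runs from $P_0$ along the slit to the foot, and then along the prong. The lifts of these paths generate $H_1(\hat X,\hat\Sigma;\Z)$. To see this, contract the slit to $P_0$, so that the prongs and rectangles form a cell decomposition with vertex set $\Sigma$. Each prong of the tip is then homotopic, across a rectangle, to a union of prongs of a singularity.

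Up to sign, the horizontal period of such a path is the distance from $P_0$ to the foot, and its vertical period is the length of the prong. Hence $\bx$ and $\ell$ are integral if and only if all widths are integers. Here we use that every rectangle, except possibly the middle one at the tip, has a horizontal side each of whose endpoints is the tip or a foot of a singularity, and that the last width is determined by (\ref{eq:area}). Likewise, $\by$ is integral if and only if all prongs have integer length. This says that the free prong lengths are integers and that the $p-1$ edges at the poles have even height.

For integer free prong lengths, the heights at the tip or at a zero have even sum. Subject to this, the parities of the heights in its slots can be chosen freely. So the possible parities at the poles are exactly those with even sum, and the last condition defines a sublattice of index $2^{p-2}$. This does not depend on $G$.
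\end{proof}

\subsection{The law of the tree}

Let $f(s)=1/(2\pi\cosh(s/2))$. This is a probability density with Fourier transform $1/\cosh(\pi\tau)$. By Fourier inversion, its convolution powers satisfy
\begin{equation}\label{eq:llt}
ck^{-1/2}\leq f^{*k}(0)=\sup f^{*k}\leq Ck^{-1/2}\qquad(k\geq1).
\end{equation}
For $k\geq3$, let $\mu_k$ be the law on positive vectors $(a_0,\dots,a_{k-1})$ modulo scaling under which $s_i=\log(a_i/a_0)$, $1\leq i\leq k-1$, have joint density
\[
\frac1{f^{*k}(0)}\prod_{i\in\Z/k\Z}f(s_i-s_{i-1}),\qquad s_0=0.
\]
This is a random walk bridge, and it is invariant under cyclic shifts of the indices.

\begin{defn}
The \emph{free law} $\PP^*$ is defined as follows. Choose independently a uniform tree $G$ rooted at the tip, a pair $(a,b)$ with density proportional to the integrable function $1/\left((1+a)(1+b)(1+a+b)\right)$, and at each zero with $k$ prongs their ratios according to $\mu_k$. These choices determine all heights. Given them, the widths $w_e$ are independent and exponential with rates $1+h_e$.
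\end{defn}

Let $\tilde\PP$ be the law of $(q,\ell)$ when $q$ has law $\PP$ and $\ell$ is an independent exponential variable of mean $1$. Put
\[
W=\prod_{e\text{ not at the tip}}\frac{h_e}{1+h_e}\leq1.
\]

\begin{lem}\label{lem:compare}
For every event $F$ we have $\tilde\PP(F)\leq Cp^3\,\E^*[W\mathbf 1_F]\leq Cp^3\,\PP^*(F)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:coords} and (\ref{eq:area}), $\tilde\PP$ has density proportional to $\prod_ee^{-w_e(1+h_e)}$. So given the tree and the prongs, the widths have the same law as under $\PP^*$. Integrating them out leaves
\[
\prod_e\frac1{1+h_e}=\frac W{(1+a)(1+b)(1+a+b)}\prod_{\text{zeros}}\frac1{h_1\cdots h_{k-1}}.
\]
At a zero we have $\sqrt{a_{i-1}a_i}/h_i=\pi f(s_i-s_{i-1})$. Therefore
\[
\frac{dh_0}{h_0}\cdot\frac{da_0\cdots da_{k-2}}{h_1\cdots h_{k-1}}=\prod_{i\in\Z/k\Z}\frac{da_i}{h_i}=\frac{dh_0}{h_0}\cdot\pi^k\prod_{i\in\Z/k\Z}f(s_i-s_{i-1})\,ds_1\cdots ds_{k-1}.
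\]
So each zero contributes $\pi^kf^{*k}(0)\mu_k$, whatever the value of $h_0$ and whatever the tree. It follows that $\tilde\PP=W\PP^*/\E^*[W]$, and we must show that $\E^*[W]\geq cN^{-3}$.

Fix a pole $P_1\neq P_0$. By Lemma \ref{lem:FF}, it occupies the first slot of the tip with probability $2(N-3)!/(3(N-2)!)\geq c/N$. On this event, delete $P_1$ and the tip, and merge the other two edges at the tip into one. We obtain an unrooted plane tree $G'$ with $N-3$ edges and a marked oriented edge, and each such pair arises exactly once.

The ratios at the zeros determine heights on $G'$ up to a common factor. Since $\mu_k$ is cyclically invariant, the marked edge is uniform given $G'$ and these ratios. So it has minimal height in $G'$ with probability at least $1/N$, and in that case all heights in $G$ are at least $\min(a,b)$. Independently, $\min(a,b)\geq N$ with probability at least $c/N$. When all three events occur, $W\geq(1+1/N)^{-N}\geq e^{-1}$.
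\end{proof}

\begin{rem}
As a check on this computation, $\pi^kf^{*k}(0)$ is half of the factor that a zero of order $k-2$ contributes to the volume formula of \cite{AEZ16}. We do not use that formula.
\end{rem}

\begin{lem}\label{lem:bridge}
There is an absolute constant $\varepsilon_0>0$ such that the following hold under $\mu_k$, for all $k\geq3$.
\begin{enumerate}
\item For each $i$ and $t>0$, we have $|\log(a_i/a_{i-1})|>t$ with probability at most $Ce^{-t/2}$.
\item For $i'\neq i$, given the ratios of all prongs other than $a_i$, the variable $\log(a_i/a_{i'})$ has density at most $1$.
\item For $1\leq i\leq k-1$, the variable $\log(h_i/h_0)$ lies in any interval of length $\varepsilon_0$ with probability at most $\frac12$.
\end{enumerate}
\end{lem}

\begin{proof}
The variable $\log(a_i/a_{i-1})$ has density $f\cdot f^{*(k-1)}/f^{*k}(0)$. This is at most $Cf$ by (\ref{eq:llt}), which gives the first claim.

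For the second, we may assume $i\neq0$ by cyclic invariance. The conditional density of $s_i$ is proportional to $1/(\cosh\theta+\cosh(s_i-\bar s))$, where $\bar s$ and $\theta$ are half the sum and half the difference of $s_{i-1}$ and $s_{i+1}$. On $|s_i-\bar s|\leq1$ this function is at least $1/\cosh1$ times its maximum. So the density is at most $\frac12\cosh1<1$.

For the third, since $k\geq3$, we can write $h_i=a'+a''$ where the prong $a'$ does not appear in $h_0$. Condition on the other prongs. Where $a'/a''\geq e^{-t}$, the derivative of $\log(h_i/h_0)$ with respect to $\log a'$ is at least $1/(1+e^t)$. By the first two claims, the probability in question is at most $Ce^{-t/2}+\varepsilon_0(1+e^t)$. Choose $t$ large and then $\varepsilon_0$ small.
\end{proof}

\subsection{Low and high cherries}

We first show that the heights are widely spread. Set
\begin{equation}\label{eq:T}
T=\frac{c_0}{\sqrt{\log p}}\max\left\{d^{1/2},\left(\frac pd\right)^{1/4}\right\}\geq\frac{c_0\,p^{1/6}}{\sqrt{\log p}},
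\end{equation}
where $c_0$ is an absolute constant fixed by the next lemma.

\begin{lem}\label{lem:spread}
If $c_0$ is small enough, then with $\PP^*$-probability at least $1-Cp^{-5}$ there are two heights, or two prongs at the same zero, whose ratio exceeds $e^{2T}$.
\end{lem}

\begin{proof}
Let $m=\lceil6\log_2p\rceil$ and $j=\lceil C_1T^2\rceil$. By (\ref{eq:llt}) and Theorem \ref{thm:KR}, we can choose the absolute constant $C_1$ so that a sum of $j$ independent variables lies in $[-2T,2T]$ with probability at most $\frac14$, both when they have density $f$ and when they are as in Lemma \ref{lem:bridge}(3).

Suppose first that the maximum in (\ref{eq:T}) is $d^{1/2}$. For small $c_0$ we have $mj\leq d$. Consider a zero of order $d$, and let $k=d+2$. By (\ref{eq:llt}), the density of $(s_1,\dots,s_{k-1})$ is at most $C\sqrt k$ times that of a random walk with step density $f$. Looking at $m$ disjoint blocks of $j$ steps, we see that all the $s_i$ lie within $2T$ of each other with probability at most $C\sqrt k\,4^{-m}\leq Cp^{-5}$.

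Now suppose that the maximum is $(p/d)^{1/4}$. For small $c_0$ we have $mj^2(d+2)\leq N/8$. By Lemma \ref{lem:FF}, $G$ is given by a uniform ordering of the slots that begins with a slot of the tip. Split the next $mj$ positions into $m$ consecutive blocks of length $j$. Reveal the blocks in turn, together with the prong ratios at the owners of their slots.

Call a block \emph{fresh} if each of its slots has an owner that has not appeared earlier in the ordering. A vertex has at most $d+2$ slots. So given the earlier blocks, a block fails to be fresh with probability at most
\[
j\cdot\frac{mj(d+2)}{N-1-mj}\leq\frac14.
\]
The owners in a fresh block are $j$ distinct zeros that form a descending path in $G$, and their prong ratios have not been revealed before. Hence the logarithm of the ratio between the height in the last slot and the height above the first owner is a sum of $j$ independent variables as in Lemma \ref{lem:bridge}(3). Each block therefore produces a ratio exceeding $e^{2T}$ with conditional probability at least $\frac12$. All of them fail with probability at most $2^{-m}\leq p^{-6}$.
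\end{proof}

\begin{defn}\label{def:cherry}
A \emph{cherry} is a pair of consecutive slots of a zero that are both occupied by poles. We write $h,h'$ for the heights of its two rectangles and $w$ for the smaller of their widths. We write $r$ for the minimum of $h/2$, $h'/2$ and the length of the prong between the two rectangles.
\end{defn}

Starting from any pair of consecutive slots of a zero, we \emph{search} for a cherry as follows. If both slots hold poles, stop. Otherwise take the first of the two that holds a zero, move to the first two slots of that zero, and repeat.

\begin{lem}\label{lem:search}
With $\PP^*$-probability at least $1-Cp^{-5}$, every search stops within $30\log p$ steps.
\end{lem}

\begin{proof}
Fix the starting pair, and condition on the occupants seen in $i\leq30\log p$ unsuccessful steps. Contracting the $2i$ revealed edges gives a uniform tree, rooted at the tip, on $N'=N-2i$ vertices. By Lemma \ref{lem:FF}, the next two slots hold two specified unseen poles, in a specified order, with probability $(N'-4)!/(N'-2)!$. At least $p-1-i$ poles are unseen. So the next step succeeds with probability at least $(p-1-i)(p-2-i)/(2p)^2\geq\frac15$. There are at most $N$ starting pairs, and $N(4/5)^{\lfloor30\log p\rfloor}\leq Cp^{-5}$.
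\end{proof}

Set $M=\exp(C_0\log^2p)$, where $C_0\geq1$ is an absolute constant fixed by the next proposition. Since $p$ is large, (\ref{eq:T}) gives
\begin{equation}\label{eq:M}
100p^2\leq M<\tfrac13e^T.
\end{equation}

\begin{defn}
A cherry is \emph{low} if
\[
w,\ r,\ |h-h'|\geq M^{-1}\qquad\text{and}\qquad h,h'\leq M.
\]
It is \emph{high} if
\[
r,\ |h-h'|\geq e^T\qquad\text{and}\qquad w|h-h'|\geq M^{-1}.
\]
A surface $q$ is \emph{good} if $\area(q)\leq p^2$, the pair $(q,\ell)$ has a low cherry for a set of $\ell\in(1,2)$ of positive measure, and it has a high cherry for a set of $\ell\in(3,4)$ of positive measure.
\end{defn}

\begin{prop}\label{prop:good}
If $C_0$ is large enough, then $\PP(q\text{ is not good})\leq C/p$.
\end{prop}

\begin{proof}
Let $L=p^{12}$. We claim that with $\tilde\PP$-probability at least $1-Cp^{-2}$, the conclusions of Lemmas \ref{lem:spread} and \ref{lem:search} hold, together with the following.
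\begin{enumerate}
\item[(a)] At every zero and for every $i$, we have $L^{-1}\leq a_i/a_{i-1}\leq L$ and $|\log(a_{i+1}/a_{i-1})|\geq L^{-1}$.
\item[(b)] We have $a,b\in[L^{-1},L]$, and $w_e(1+h_e)\geq L^{-1}$ for every edge.
\item[(c)] Every edge not at the tip has height at least $L^{-1}$.
\end{enumerate}
There are fewer than $2N$ prongs, so by Lemma \ref{lem:bridge}, (a) fails with $\PP^*$-probability at most $CNL^{-1/2}\leq Cp^{-5}$. The same bound holds for (b). Indeed, under $\PP^*$ each of $a$ and $b$ has density proportional to $\log(1+t)/(t(1+t))$, and $w_e(1+h_e)$ is exponential with mean $1$. If (c) fails, then $W\leq L^{-1}$. The claim now follows from Lemma \ref{lem:compare}.

Work on this event. By (a) and (\ref{eq:heights}), consecutive edges at a zero have heights within a factor $L$ of each other. Also each prong at a zero lies between $(2L)^{-1}$ and $1$ times the height of either adjacent edge. By (b) and (c), all heights are at least $L^{-1}$. So Lemma \ref{lem:spread} gives an edge of height at least $e^{2T}/(2L^2)$. By (b) this edge is not at the tip, so it lies in a slot of a zero.

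Search from a pair of consecutive slots that contains this one. Search also from the first two slots of a zero that is a child of the tip. Such a zero exists, and the edge above it has height at most $2L$. Each step of a search changes the heights by a factor of at most $L^3$. So we find two cherries, one with $\max(h,h')\geq e^{2T}L^{-C\log p}$ and one with $L^{-1}\leq\max(h,h')\leq L^{C\log p}$.

For a cherry in slots $i$ and $i+1$ we have $|h-h'|=|a_{i+1}-a_{i-1}|$. Writing $\bar h=\max(h,h')$, conditions (a) and (b) give
\[
r\geq\frac{\bar h}{2L},\qquad|h-h'|\geq\frac{\bar h}{4L^2},\qquad w\geq\frac1{L(1+\bar h)}.
\]
Hence for large $C_0$, using (\ref{eq:M}), the first cherry is high and the second is low.

If $q$ has area at most $p^2$ and is not good, then the event above fails for almost every $\ell$ in $(1,2)$, or for almost every $\ell$ in $(3,4)$. By Fubini's theorem, such $q$ have probability at most $Cp^{-2}$. Finally, $\PP(\area(q)>p^2)\leq2/p$ by Markov's inequality.
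\end{proof}

\section{Growth over one time interval}\label{sec:growth}

We now show that after a small random deformation of a good surface, any given functional grows at almost the maximal rate for time $T$. We begin by attaching a test form to each cherry.

\begin{lem}\label{lem:form}
For every cherry there is a test form $\alpha=u\,dx+v\,dy$ with
\[
|A([\alpha])|=|h-h'|,\qquad|u|\leq\frac3w,\qquad|v|\leq\frac8r,
\]
whose support in $X$ has the following properties.
\begin{enumerate}
\item No vertical segment shorter than $r/3$ joins a point of the support to the slit.
\item Each point of the support lies on the vertical midline of a flat rectangle of width $w/2$ and height at most $\max(h,h')$, which has its base on the slit and no singularity in its interior.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e,e'$ be the two rectangles. Choose a smooth function $\psi:[0,1]\to[0,3]$ with integral $1$ that is supported in $[\frac14,\frac34]$ and symmetric about $\frac12$. Let $u_0$ equal $\psi(x/w_e)/w_e$ on $e$, equal $-\psi(x/w_{e'})/w_{e'}$ on $e'$, and vanish elsewhere. Here $x$ is the distance to a vertical side. The form $u_0\,dx$ is closed on the cut surface, and we modify it near the slit.

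The two horizontal sides of $e$ meet at the foot of the prong of its pole, and the same is true for $e'$. Since $e$ and $e'$ share a prong, these four sides are consecutive on the boundary of the disc, and form an interval $J$. By the definition of $r$, the vertical segments of length $r$ leaving $J$ fill an embedded flat collar $J\times[0,r)$, on which we use coordinates $(x,y)$. There $u_0$ depends only on $x$, and its integrals over the four sides are $1,1,-1,-1$. Its primitive $\Psi$, starting from the end of $J$ in $e$, takes values in $[0,2]$ and vanishes within distance $w/4$ of both ends of $J$.

Choose a smooth $\chi:[0,1]\to[0,1]$ that equals $0$ on $[0,\frac13]$, equals $1$ on $[\frac23,1]$, and has $|\chi'|\leq4$. Put
\[
\alpha=d\left(\chi(y/r)\Psi(x)\right)\ \text{ on the collar},\qquad\alpha=u_0\,dx\ \text{ elsewhere}.
\]
The two expressions agree where $y\geq2r/3$ and near the ends of $J$. The form vanishes near the slit and the singularities. So it is a test form, and the bounds on $u$ and $v$ are immediate. Since $\int_Ju_0\,dx=0$, we have $\int_Xu=\int_Xu_0=h-h'$.

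The support avoids $J\times[0,r/3)$. A vertical segment from the support that ends on first meeting the slit stays in the closures of $e$ and $e'$, and so ends on $J$. This gives the first property. A point of the support lies either in the middle half of $e$ or $e'$, or in the collar at horizontal distance at least $w/4$ from its ends. This gives the second.
\end{proof}

From now on we take $\delta=M^{-4}$ in the definition of the ball $B_q$.

\begin{lem}\label{lem:disjoint}
Let $\beta$ be a test form with $|\beta|_q<\delta$. Suppose that $q$ has a low cherry for a slit of length less than $2$, and that $q_\beta$ has a high cherry for a slit of length greater than $3$. Then the test forms of these two cherries have disjoint supports in $X$.
\end{lem}

\begin{proof}
The two structures have the same horizontal ray from $P_0$, and lengths along it change by a factor of at most $1+\delta$. So the slit of $q$ is contained in the slit of $q_\beta$.

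Vertical leaves of $q_\beta$ are tangent to the kernel of $dx+\beta$. In the coordinates of $q$ they satisfy $|dx|\leq2\delta|dy|$, and their length in $q_\beta$ is $\int|dy|$. Start at a point in the support of the low form, and follow such a leaf towards the base of the rectangle in Lemma \ref{lem:form}(2). It drifts horizontally by at most $2\delta M<1/(4M)$, so it stays in that rectangle. It therefore reaches the slit after length at most $M<e^T/3$. By Lemma \ref{lem:form}(1), the starting point is not in the support of the high form.
\end{proof}

\begin{prop}\label{prop:growth}
Let $q$ be good, and let $\phi\in H^*$ satisfy $[\phi]_{q,0}=1$. Then the set of $\eta\in B_q$ such that
\begin{equation}\label{eq:bad}
q+\eta\text{ is good}\qquad\text{and}\qquad[\phi]_{q+\eta,T}<M^{-16}e^T
\end{equation}
has volume at most $\frac{3N}M\operatorname{vol}B_q$.
\end{prop}

\begin{proof}
Consider the alternating bilinear form
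\[
\Delta(\zeta,\xi)=A(\zeta)\phi(\xi)-A(\xi)\phi(\zeta)
\]
on $H$. The class $A(\bx+\eta)\xi-A(\xi)(\bx+\eta)$ lies in $H_0$. By (\ref{eq:A}) applied to $q+\eta$, its norm on $q+\eta$ at time $T$ is at most $2\area(q+\eta)\|\xi\|_{q+\eta,T}$. Since $\area(q+\eta)\leq2p^2$ for $\eta\in B_q$, we obtain
\begin{equation}\label{eq:Delta}
|\Delta(\bx+\eta,\xi)|\leq4p^2\,[\phi]_{q+\eta,T}\,\|\xi\|_{q+\eta,T}.
\end{equation}

Take a low cherry of $q$ for some $\ell\in(1,2)$, and let $\alpha_0$ be its test form divided by $11M$. Write $\xi_0=[\alpha_0]$ and $A_0=A(\xi_0)$. Lemma \ref{lem:form} gives $|\alpha_0|_q\leq1$ and $|A_0|\geq1/(11M^2)$. By (\ref{eq:A}) and (\ref{eq:M}),
\begin{equation}\label{eq:xi0}
|A_0|\geq M^{-3},\qquad M^{-3}\leq\|\xi_0\|_q\leq1.
\end{equation}

We first discard the set $U_1$ of $\eta\in B_q$ for which
\[
|\Delta(\bx+\eta,\xi_0)|\leq M^{-5}|A_0|.
\]
There is $\zeta\in H_0$ with $\|\zeta\|_q=1$ and $\phi(\zeta)=1$. The function $s\mapsto\Delta(\bx+\eta+s\delta\zeta,\xi_0)$ is affine with slope $-\delta A_0=-M^{-4}A_0$. So Lemma \ref{lem:convex} applies to the vector $\delta\zeta$ with $\theta=2/M$, and gives $\operatorname{vol}U_1\leq\frac NM\operatorname{vol}B_q$.

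Let $U_2$ be the set of $\eta\in B_q\setminus U_1$ that satisfy (\ref{eq:bad}). We claim that
\begin{equation}\label{eq:claim}
\eta\in U_2\ \text{ and }\ \eta+s\xi_0\in U_2\quad\Longrightarrow\quad|s|\leq2M^{-5}.
\end{equation}
Given this, Lemma \ref{lem:convex} applies to the vector $\delta\xi_0$ with $\theta=4/M$. It gives $\operatorname{vol}U_2\leq\frac{2N}M\operatorname{vol}B_q$, which proves the proposition.

To prove (\ref{eq:claim}), write $q+\eta=q_\beta$ with $|\beta|_q<\delta$. This surface is good, so it has a high cherry for some $\ell\in(3,4)$. Let $\alpha_1$ be the test form of this cherry, and write $\xi_1=[\alpha_1]$ and $A_1=A(\xi_1)\neq0$. By Lemma \ref{lem:form} and the definition of a high cherry,
\[
|\alpha_1|_{q+\eta,T}\leq\frac{3e^{-T}}w+\frac{8e^T}r\leq11Me^{-T}|A_1|.
\]

Both points in (\ref{eq:claim}) lie in $B_q$, so (\ref{eq:xi0}) gives $|s|\leq2/M$. Hence $|\beta+s\alpha_0|_q<1$, and $q+(\eta+s\xi_0)=q_{\beta+s\alpha_0}$. By Lemma \ref{lem:disjoint}, this flat structure agrees with $q_\beta$ on the support of $\alpha_1$. The bound on $\alpha_1$ therefore holds on both surfaces. Inserting it in (\ref{eq:Delta}), and using (\ref{eq:bad}) and (\ref{eq:M}), we find that
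\begin{equation}\label{eq:small}
|\Delta(\bx+\eta,\xi_1)|\leq M^{-14}|A_1|,\qquad|\Delta(\bx+\eta+s\xi_0,\xi_1)|\leq M^{-14}|A_1|.
\end{equation}
In particular $|s\,\Delta(\xi_0,\xi_1)|\leq2M^{-14}|A_1|$.

On the other hand, expanding the definition of $\Delta$ gives the identity
\[
A(\bx+\eta)\,\Delta(\xi_0,\xi_1)=A_0\,\Delta(\bx+\eta,\xi_1)-A_1\,\Delta(\bx+\eta,\xi_0).
\]
Since $\eta\notin U_1$, it follows from (\ref{eq:small}), (\ref{eq:xi0}) and (\ref{eq:M}) that
\[
|\Delta(\xi_0,\xi_1)|\geq\frac{|A_0A_1|\left(M^{-5}-M^{-14}\right)}{2p^2}\geq M^{-9}|A_1|.
\]
Comparing the two bounds gives $|s|\leq2M^{-5}$.
\end{proof}

\section{The second exponent}

It remains to join successive time intervals.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $S\geq0$, and let $F$ be the set of good surfaces $q$ with
\[
\sigma_q(-S,T)<\tfrac18M^{-16}e^T\,\sigma_q(-S,0).
\]
We show that $\PP(F)\leq C/p$, uniformly in $S$.

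Let $q$ be good. Choose $\phi$ attaining the maximum in $\sigma_q(-S,0)$, normalised by $[\phi]_{q,0}=1$. For $\eta\in B_q$ and $t\leq0$, the norms on $q$ and on $q+\eta$ at time $t$ agree up to a factor $2$ by (\ref{eq:past}). Hence
\[
[\phi]_{q+\eta,-S}\leq\frac2{\sigma_q(-S,0)}\leq\frac8{\sigma_{q+\eta}(-S,0)},
\]
and so
\[
\sigma_{q+\eta}(-S,T)\geq\tfrac18\,[\phi]_{q+\eta,T}\,\sigma_{q+\eta}(-S,0).
\]
Thus $q+\eta\in F$ implies (\ref{eq:bad}). By Proposition \ref{prop:growth}, this happens for a proportion at most $3N/M$ of $B_q$. Lemma \ref{lem:resample} and Proposition \ref{prop:good} now give
\[
\PP(F)\leq\PP(q\text{ is not good})+\frac{3N}M+3N\delta\leq\frac Cp.
\]

Consider the random variable $\log\sigma_q(-S,T)-\log\sigma_q(-S,0)$. It is always at least $-T$ by (\ref{eq:lip}). It is at least $T-\log(8M^{16})$ when $q$ is good and not in $F$, which has probability at least $1-C/p$. Since $\PP$ is invariant under the flow, its expectation is $\Phi(S+T)-\Phi(S)$. Therefore
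\[
\Phi(S+T)-\Phi(S)\geq T-\log(8M^{16})-\frac{CT}p.
\]
Sum this over $S=0,T,2T,\dots$ and apply Lemma \ref{lem:exponent}. We obtain
\[
1-\lambda_2\leq\frac{\log(8M^{16})}T+\frac Cp\leq\frac{C\log^2p}T,
\]
where we used $\log M=C_0\log^2p$ and $T\leq p$. The theorem follows from the value of $T$ in (\ref{eq:T}).
\end{proof}

\begin{thebibliography}{ABDMM23}

\bibitem[ABDMM23]{ABDMM23} L. Addario-Berry, A. Blanc-Renaudie, S. Donderwinkel, M. Maazoun and J. B. Martin, \emph{The Foata-Fuchs proof of Cayley's formula, and its probabilistic uses}, Electron. Commun. Probab. \textbf{28} (2023).

\bibitem[AEZ14]{AEZ14} J. S. Athreya, A. Eskin and A. Zorich, \emph{Counting generalized Jenkins-Strebel differentials}, Geom. Dedicata \textbf{170} (2014).

\bibitem[AEZ16]{AEZ16} J. S. Athreya, A. Eskin and A. Zorich, \emph{Right-angled billiards and volumes of moduli spaces of quadratic differentials on $\mathbb{CP}^1$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016).

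\bibitem[AGY06]{AGY06} A. Avila, S. Gou\"ezel and J.-C. Yoccoz, \emph{Exponential mixing for the Teichm\"uller flow}, Publ. Math. IH\'ES \textbf{104} (2006).

\bibitem[BDG04]{BDG04} J. Bouttier, P. Di Francesco and E. Guitter, \emph{Planar maps as labeled mobiles}, Electron. J. Combin. \textbf{11} (2004).

\bibitem[BEW20]{BEW20} C. Bonatti, A. Eskin and A. Wilkinson, \emph{Projective cocycles over $\mathrm{SL}(2,\R)$ actions: measures invariant under the upper triangular group}, Ast\'erisque \textbf{415} (2020).

\bibitem[BL09]{BL09} C. Boissy and E. Lanneau, \emph{Dynamics and geometry of the Rauzy-Veech induction for quadratic differentials}, Ergodic Theory Dynam. Systems \textbf{29} (2009).

\bibitem[BXY17]{BXY17} A. Blumenthal, J. Xue and L.-S. Young, \emph{Lyapunov exponents for random perturbations of some area-preserving maps including the standard map}, Ann. of Math. \textbf{185} (2017).

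\bibitem[CMS23]{CMS23} D. Chen, M. M\"oller and A. Sauvaget, \emph{Masur-Veech volumes and intersection theory: the principal strata of quadratic differentials}, Duke Math. J. \textbf{172} (2023).

\bibitem[EKMZ18]{EKMZ18} A. Eskin, M. Kontsevich, M. M\"oller and A. Zorich, \emph{Lower bounds for Lyapunov exponents of flat bundles on curves}, Geom. Topol. \textbf{22} (2018).

\bibitem[EKZ14]{EKZ14} A. Eskin, M. Kontsevich and A. Zorich, \emph{Sum of Lyapunov exponents of the Hodge bundle with respect to the Teichm\"uller geodesic flow}, Publ. Math. IH\'ES \textbf{120} (2014).

\bibitem[FF70]{FF70} D. Foata and A. Fuchs, \emph{R\'earrangements de fonctions et d\'enombrement}, J. Combinatorial Theory \textbf{8} (1970).

\bibitem[For02]{Fo02} G. Forni, \emph{Deviation of ergodic averages for area-preserving flows on surfaces of higher genus}, Ann. of Math. \textbf{155} (2002).

\bibitem[Fou16]{Fou16} C. Fougeron, \emph{Lyapunov exponents of the Hodge bundle over strata of quadratic differentials with large number of poles}, arXiv:1611.07728.

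\bibitem[HT22]{HT22} W. Hide and J. Thomas, \emph{Short geodesics and small eigenvalues on random hyperbolic punctured spheres}, arXiv:2209.15568.

\bibitem[KZ97]{KZ97} M. Kontsevich and A. Zorich, \emph{Lyapunov exponents and Hodge theory}, arXiv:hep-th/9701164.

\bibitem[Mas82]{Ma82} H. Masur, \emph{Interval exchange transformations and measured foliations}, Ann. of Math. \textbf{115} (1982).

\bibitem[MW18]{MW18} M. Mirzakhani and A. Wright, \emph{Full-rank affine invariant submanifolds}, Duke Math. J. \textbf{167} (2018).

\bibitem[Rog61]{Ro61} B. A. Rogozin, \emph{An estimate for concentration functions}, Theory Probab. Appl. \textbf{6} (1961).

\bibitem[RZ26a]{RZ26a} K. Rafi and A. Zorich, \emph{Asymptotics of Masur-Veech volume of strata of quadratic differentials with many simple poles}, arXiv:2610.28963.

\bibitem[RZ26b]{RZ26b} K. Rafi and A. Zorich, \emph{Geometry of random flat spheres in the minimal stratum}, arXiv:2612.32701.

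\bibitem[Tre13]{Tr13} R. Trevi\~no, \emph{On the non-uniform hyperbolicity of the Kontsevich-Zorich cocycle for quadratic differentials}, Geom. Dedicata \textbf{163} (2013).

\bibitem[Vee82]{Ve82} W. A. Veech, \emph{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. \textbf{115} (1982).

\bibitem[Vee90]{Ve90} W. A. Veech, \emph{Moduli spaces of quadratic differentials}, J. Analyse Math. \textbf{55} (1990).

\bibitem[Yu18]{Yu18} F. Yu, \emph{Eigenvalues of curvature, Lyapunov exponents and Harder-Narasimhan filtrations}, Geom. Topol. \textbf{22} (2018).

\bibitem[YZ13]{YZ13} F. Yu and K. Zuo, \emph{Weierstrass filtration on Teichm\"uller curves and Lyapunov exponents}, J. Mod. Dyn. \textbf{7} (2013).

\bibitem[Zor06]{Zo06} A. Zorich, \emph{Flat surfaces}, Frontiers in number theory, physics, and geometry I, Springer, 2006.

\end{thebibliography}

\end{document}
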